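\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.9cm,top=2.5cm,right=2.9cm,bottom=2.6cm]{geometry}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal C}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

\title{Planar graph is under control}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A fire starts at a vertex of an $n$-vertex graph $G$. In every round $k$ firefighters protect one unburnt vertex each, after which all unprotected neighbours of burning vertices catch fire. The \emph{$k$-surviving rate} $\rho_k(G)$ is the fraction of vertices that can be saved, averaged over the starting vertex.

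Gordinowicz proved that $\rho_3(G)>\frac2{21}$ for planar $G$. We prove that in fact $\rho_3(G)\to1$ as $n\to\infty$, in the plane and on every fixed surface. Moreover, for all but $\eps n$ starting vertices the number of burnt vertices can be bounded independently of $n$. More generally, for every $k\ge3$ and every minor-closed class, either $\rho_k\to1$ on the class, or the class contains all the graphs $K_{k+1,\ell}$, on which $\rho_k\to0$. In particular, for $h\ge5$, graphs with no $K_h$ minor need exactly $h-2$ firefighters. The main tool is a procedure that simplifies a closed walk around the fire at a sequence of decreasing scales.
\end{abstract}
\keywords{firefighter problem, surviving rate, planar graph, graph minor}

\maketitle

\section{Introduction}\label{sec:intro}

In Hartnell's \emph{Firefighter Problem}~\cite{hartnell} a fire starts at one vertex of a finite graph $G$. In each round the firefighters first protect, permanently, at most $k$ vertices that are not burning, and then every unprotected neighbour of a burning vertex catches fire. A vertex that never burns is \emph{saved}. The problem is surveyed in~\cite{fm}.

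Write $sn_k(G,v)$ for the largest number of vertices that can be saved from a fire starting at $v$. The \emph{$k$-surviving rate} of Cai and Wang~\cite{cai} is
$$\rho_k(G)=\frac1{|V(G)|^2}\sum_{v\in V(G)}sn_k(G,v).$$
We write $sn_{k,l}$ and $\rho_{k,l}$ when $k$ firefighters work in the first round and $l$ in each later one.

There are two natural goals for a class of graphs. The weaker one is to keep $\rho_k$ above a positive constant. The least $k$ which achieves it is called the \emph{firefighter number} of the class~\cite{esperet}. For planar graphs this number is at most $4$ by~\cite{esperet,kwzhu}, and at most $3$ by the bound $\rho_{3,2}>\frac2{21}$ of Gordinowicz~\cite{gord}; see~\cite{gord2} for sparser planar graphs. Pra\l{}at~\cite{pralat} showed that, for $k\ge2$, it is enough that the average degree stays below and away from $k+2-\frac1{k+2}$. This gives $5$ firefighters for large graphs on a fixed surface and, by~\cite{kostochka,thomason}, $O(h\sqrt{\log h})$ firefighters for graphs with no $K_h$ minor.

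The stronger goal is to save almost everything, that is, to have $\rho_k(G)\to1$ as $|V(G)|\to\infty$. Cai, Cheng, Verbin and Zhou~\cite{ccvz} reached it with one firefighter for outerplanar graphs and with $k$ firefighters for graphs of treewidth at most $k$. We know of no earlier result that reaches it for all planar graphs with any constant number of firefighters.

Complete bipartite graphs obstruct both goals. In $K_{k+1,\ell}$ with $\ell>k$, every vertex not protected in the first two rounds burns, so
\begin{equation}\label{eq:bip}
\rho_{k,l}(K_{k+1,\ell})\le\frac{k+l}{k+1+\ell}.
\end{equation}
We prove that in minor-closed classes there is no other obstruction, as soon as three firefighters are available in the later rounds.

\begin{theorem}\label{thm:main}
For all positive integers $k,\ell$ and every $\eps>0$ there is $M$ with the following property. If $G$ is an $n$-vertex graph with no $K_{k+1,\ell}$ minor, then
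$$sn_{k,3}(G,v)\ge n-M$$
for all but at most $\eps n$ vertices $v$.
\end{theorem}

\begin{corollary}\label{cor:main}
In the following, $o(1)$ is uniform over the class as $|V(G)|\to\infty$.
\begin{enumerate}
\item For planar graphs, and for graphs on any fixed surface, $\rho_3(G)\ge\rho_{2,3}(G)=1-o(1)$.
\item Let $h\ge5$. For graphs with no $K_h$ minor $\rho_{h-2}(G)=1-o(1)$, and the firefighter number of this class is exactly $h-2$.
\item Let $k\ge3$ and let $\cC$ be a minor-closed class. If $K_{k+1,\ell}\in\cC$ for all $\ell$, then $\rho_k$ takes arbitrarily small values on $\cC$. Otherwise $\rho_k(G)=1-o(1)$ on $\cC$.
\end{enumerate}
\end{corollary}

Indeed, the theorem gives $\rho_{k,3}(G)\ge(1-\eps)(1-M/n)$, and with~\eqref{eq:bip} this is (iii). For (i), recall that $K_{3,2g+3}$ has Euler genus greater than $g$. For (ii), note that $K_{h-1,h-1}$ has a $K_h$ minor and $K_{h-2,\ell}$ has none. The same reasoning determines the firefighter number of every proper minor-closed class that contains all the graphs $K_{3,\ell}$: it is the largest $k$ such that the class contains all the graphs $K_{k,\ell}$.

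\section{The proof}\label{sec:proof}

Floderus, Lingas and Persson~\cite{lingas} and Gordinowicz~\cite{gord} protect a Lipton--Tarjan separator~\cite{liptontarjan} made of two shortest paths from the source. We use shortest paths too, but in a different way. A typical source in a planar graph lies deep inside a small disc bounded by six shortest paths. This boundary may be too expensive for three firefighters, but it can be cut into boundedly many pieces, each of them affordable on its own. The central step, Lemma~\ref{lem:reduce}, lowers the number of pieces by one at the price of moving to a much smaller scale. When one piece is left, it encloses the fire. This settles surfaces. We then add vortices, tree decompositions and vertices of large degree, in this order.

\subsection{Walls and tame classes}

Graphs need not be connected, and auxiliary embedded graphs may have loops and parallel edges. Throughout, $n$ is the number of vertices of $G$, $d$ is the distance, $B(v,r)$ and $B(X,r)$ are closed balls, and $x^+=\max(x,0)$. All radii are integers.

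Let $b_s(G,v)$ be the least possible number of burnt vertices when the fire starts at $v$, nothing is protected in the first $s$ rounds, and three firefighters work in each later round. A set $W$ is an \emph{$s$-wall for $v$} if
$$|W\cap B(v,t)|\le3(t-s)^+\qquad\text{for all }t\ge0.$$
For example, any set of at most $c$ vertices at distance more than $s+c$ from $v$ is an $s$-wall.

\begin{observation}\label{obs}\leavevmode
\begin{enumerate}
\item If $W$ is an $s$-wall for $v$, then $b_s(G,v)$ is at most the order of the component of $G-W$ containing $v$.
\item Deleting edges does not increase $b_s$. If $d(u,v)\le c$, then $b_s(G,v)\le b_{s+c}(G,u)$.
\item Let $G'$ arise from $G$ by deleting some edges that meet a set $X$. If $b_s(G',v)\le M$ and $d_G(v,X)>M$, then $b_s(G,v)\le M$.
\end{enumerate}
\end{observation}

For (i), protect $W$ in order of distance from $v$. For (ii) and (iii), copy the given strategy; in (iii) the burnt vertices stay in $B(v,M-1)$.

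Call a class $\cC$ \emph{tame} if for every $\eps>0$ there is $\Delta$ such that, in every $G\in\cC$, the degrees exceeding $\Delta$ sum to at most $\eps n$. Increasing all degrees by a bounded factor preserves tameness.

\begin{lemma}\label{lem:tame}
Let $\cC$ be tame. For all $r$ and $\eps>0$ there are $\delta>0$ and $M$ such that in every $G\in\cC$:
\begin{enumerate}
\item $|X|\le\delta n$ implies $|B(X,r)|\le\eps n$;
\item all but at most $\eps n$ vertices $v$ satisfy $|B(v,r)|\le M$.
\end{enumerate}
\end{lemma}

\begin{proof}
For every $\eps'>0$ there is $\Delta$ with $|B(X,1)|\le(\Delta+1)|X|+\eps'n$ for all $G$ and $X$. This gives (i) by induction on $r$. For (ii), apply (i) to the set of vertices of degree above a large constant.
\end{proof}

Call $\cC$ \emph{controllable} if for all $s\ge1$ and $\eps>0$ there is $M$ such that, in every $G\in\cC$, all but at most $\eps n$ vertices satisfy $b_s(G,v)\le M$. Most of our work goes into the following statement.

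\begin{proposition}\label{prop}
Every tame class of graphs excluding a fixed minor is controllable.
\end{proposition}

We need two standard tools. The first is the closure argument used for protrusion decompositions, as in~\cite{flms}.

\begin{lemma}\label{lem:tree}
Let $D$ be a connected multigraph with $\mu=|E(D)|-|V(D)|+1$, whose nodes have non-negative weights with sum $w$. For every $N>0$ there is a set $Z$ of at most $4\mu+2w/N$ nodes such that each component of $D-Z$ is a tree of weight at most $N$, joined to $Z$ by at most two edges.
\end{lemma}

\begin{proof}
Root a spanning tree, and put into $Z$ the ends of the other $\mu$ edges. Repeatedly add a lowest node whose remaining subtree has weight above $N$, and discard this subtree. This adds at most $w/N$ nodes. Finally, close $Z$ under lowest common ancestors, which at most doubles its size. Each component of $D-Z$ now has at most one edge going up to $Z$ and at most one going down.
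\end{proof}

The second tool is the dual of a breadth-first-search forest; compare~\cite{eppstein,dmw}. Consider a \emph{triangulation} of a connected compact surface of Euler genus $g$ with $q\ge0$ holes. By this we mean an embedded graph that covers the boundary and whose faces, called triangles, are open discs with at most three sides. Let $R$ be a non-empty set of vertices, equal to the set of boundary vertices if $q>0$. Let $F$ be a breadth-first-search forest with roots $R$. The \emph{height} of a vertex is its distance from $R$. A path of $F$ from a vertex to one of its ancestors is \emph{vertical}; it is a shortest path.

The \emph{dual} $D$ has the triangles as nodes, and an edge for each edge of the triangulation that is neither in $F$ nor on the boundary. Walking around a subtree shows that
\begin{itemize}
\item[$(*)$] for each vertex $y$, the triangles and the edges of $D$ incident with $y$ or with a descendant of $y$ form a connected subgraph of $D$.
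\end{itemize}
In particular, the two sides of an edge of $F$ are connected in $D$, so $D$ is connected. By Euler's formula, $\mu=|R|+g-1$ if $q=0$, and $\mu=g+q-1$ if $q>0$.

\subsection{Flowers}

In this subsection we work in a connected plane graph, with no assumption on the degrees. A closed walk \emph{surrounds} $v$ if it avoids $v$ and has odd winding number about $v$. It then meets every path from $v$ to a vertex of the outer face. We call a walk a wall if its vertex set is one.

An \emph{$s$-ring} for $v$ is a closed walk that surrounds $v$ and is an $s$-wall for $v$. An \emph{$(m,s)$-flower} for $v$ is a closed walk $Q_1Q_2\cdots Q_m$ that surrounds $v$, in which each \emph{petal} $Q_i$ is an $s$-wall for $v$ with both ends at distance $s+1$ from $v$. Petals may consist of one vertex, so a flower with fewer petals is also an $(m,s)$-flower. A $(1,s)$-flower is an $s$-ring, and an $r$-ring is an $s$-ring for every $s\le r$.

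If $d(v,p)>s$, an \emph{$s$-stem} of $p$ is the part outside $B(v,s)$ of a shortest path from $p$ to $v$. It has at most $(t-s)^+$ vertices in $B(v,t)$. To \emph{cut} a closed walk at $p$ means to insert a trip down the stem of $p$ and back, and to start a new piece at the inner end of the stem. This does not change the winding number about $v$.

The cutting points in the next lemma are chosen like the portals of Thorup~\cite{thorup}.

\begin{lemma}\label{lem:start}
Let $r\ge2$. Suppose that $v$ is surrounded by a closed walk at distance more than $2r$ from $v$, which consists of at most six parts, each a shortest path or a single edge. Then $v$ has an $(84,r)$-flower.
\end{lemma}

\begin{proof}
Split each part at a vertex nearest to $v$. Let $p_0p_1\dots$ be one of the at most $12$ resulting paths, with $p_0$ nearest to $v$. Put $f(j)=d(v,p_j)$ and $c=f(0)>2r$. The function $e(j)=j-f(j)$ is non-decreasing, and by the triangle inequality it takes values in $[-c,c]$. Its steps are at most $2\le c/2$. Divide $[-c,c]$ into four intervals of length $c/2$. This divides the path into at most four subpaths and three connecting edges, and each of these pieces $p_a\dots p_b$ satisfies $e(b)-e(a)\le c/2$. Cut the closed walk at the ends of all its at most $84$ pieces, using $r$-stems.

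Consider the union of $p_a\dots p_b$ with its two stems. For $t<c$ only the stems meet $B(v,t)$. Let $t\ge c$. The stems contribute at most $\min(t,f(a))-r$ and $t-r$ vertices. If $a<j\le b$ and $f(j)\le t$, then $j-a\le t-f(a)+c/2$. So the total is at most
$$\min(t,f(a))-r+(t-r)+(t-f(a))^++\frac c2=2(t-r)+\frac c2\le3(t-r).\qedhere$$
\end{proof}

\begin{lemma}\label{lem:reduce}
Let $m\ge2$ and $\lambda>s\ge1$, and suppose that $v$ has an $(m,20\lambda)$-flower. Then the vertices of $B(v,\lambda)$ that have neither an $s$-ring nor an $(m-1,s)$-flower can be covered by at most $24\lambda s$ balls of radius $6s$.
\end{lemma}

\begin{proof}
Let $Q_1\cdots Q_m$ be the flower and let $u\in B(v,\lambda)$. The flower misses $B(v,\lambda)$, so it surrounds $u$. Each $Q_i$ is a $19\lambda$-wall for $u$, and its ends are within distance $21\lambda+1$ of $u$. Since $54\lambda+3(t-19\lambda)\le3(t-s)$, we have:
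\begin{equation}\label{eq:glue}
\text{if $W$ is an $s$-wall for $u$ and $|W|\le54\lambda$, then so is $W\cup V(Q_i)$.}
\end{equation}
Let $Q_1$ run from $x$ to $y$. Put $\varphi(w)=d(x,w)+d(w,y)$, and let $w_0$ minimise $\varphi$ on $B(v,2\lambda)$. We distinguish two kinds of vertices $u\in B(v,\lambda)$.

\medskip\noindent
\emph{Case 1: $\varphi(u)\ge\varphi(w_0)+2(s+1)$.} We show that $u$ has an $s$-ring or an $(m-1,s)$-flower.

Let $P$ be a walk of length $\varphi(w_0)\ge36\lambda$ from $x$ to $y$ through $w_0$. Let $z$ be the vertex reached after $d(u,x)-s-1$ steps. It divides $P$ into $P'$, from $x$ to $z$, and $P''$, from $z$ to $y$. The length of $P''$ is at most $d(u,y)-s-1$. By the triangle inequality, the vertex $j$ steps from $z$ on $P'$ or on $P''$ is at distance at least $s+1+j$ from $u$. Thus each of $P'$ and $P''$ has at most $(t-s)^+$ vertices in $B(u,t)$, just like an $s$-stem towards $u$. The union of any three such sets is an $s$-wall for $u$.

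Each of $P'$, $P''$ and the $s$-stems of the ends of the petals has at most $21\lambda$ vertices. Since $|d(u,x)-d(w_0,x)|\le3\lambda$, the vertex $z$ is at most $3\lambda+s+1\le4\lambda$ steps from $w_0$. Hence $d(u,z)\le7\lambda$, and the stem of $z$ has at most $7\lambda$ vertices.

The winding numbers about $u$ of $Q_1P^{-1}$ and $PQ_2\cdots Q_m$ have odd sum. If the first walk surrounds $u$, it is an $s$-ring by~\eqref{eq:glue}. Otherwise the second one surrounds $u$. Cut it at $z$, and between $Q_i$ and $Q_{i+1}$ for $2\le i<m$, using $s$-stems. This gives $m-1$ pieces. Apart from their stems they are
$$P''Q_2,\ Q_3,\ \dots,\ Q_{m-1},\ Q_mP'\qquad(\text{or just $P''Q_2P'$, if $m=2$}).$$
Each piece consists of one $Q_i$ and at most three of the sets above, which have at most $49\lambda$ vertices in total. By~\eqref{eq:glue}, the pieces form an $(m-1,s)$-flower for $u$.

\medskip\noindent
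\emph{Case 2: $\varphi(u)<\varphi(w_0)+2(s+1)$.} On such vertices the pair $(d(u,x),d(u,y))$ takes at most $(2\lambda+1)\cdot2(s+1)\le12\lambda s$ values. Let $u_1,u_2,u_3$ be such vertices with the same pair and with mutual distances greater than $6s$. We show that one of them has an $s$-ring. Then, for each value, two balls of radius $6s$ cover all the vertices with no $s$-ring, and the lemma follows.

Fix breadth-first-search trees rooted at $x$ and at $y$. Let $\alpha_i$ and $\gamma_i$ be the paths in these trees from $u_i$ to $x$ and to $y$, respectively. If $w$ is $j$ steps from $u_k$ on $\alpha_k$ or on $\gamma_k$, then the equality of the pairs gives
\begin{equation}\label{eq:twin}
d(u_i,w)\ge j\qquad\text{for all }i.
\end{equation}
Also $d(u_i,w)\ge d(u_i,u_k)-j$. Adding the two inequalities, we get
\begin{equation}\label{eq:far}
d(u_i,w)>3s\qquad\text{if }i\ne k.
\end{equation}

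Suppose that a vertex $w$ is $a$ steps along $\alpha_i$ and $b$ steps along $\gamma_k$. By~\eqref{eq:twin}, $a=d(u_i,w)\ge b=d(u_k,w)\ge a$. So $a=b$, and $w$ lies on shortest paths from $u_i$ to both $x$ and $y$. If $a>s$, then the vertex $s+1$ steps along $\alpha_i$ lies in $B(v,2\lambda)$, and $\varphi$ takes there the value $\varphi(u_i)-2(s+1)<\varphi(w_0)$. This is impossible. Hence $a\le s$, and $i=k$ by~\eqref{eq:far}.

Let $u_i'$ be the last common vertex of $\alpha_i$ and $\gamma_i$. Let $L_i$ be the path from $x$ to $u_i'$ along $\alpha_i$ and then to $y$ along $\gamma_i$. The first halves of $L_1,L_2,L_3$ form a tree, and so do the second halves. These two trees meet exactly in $u_1',u_2',u_3'$, which are leaves of both. So their union contains three internally disjoint paths with common ends, one through each $u_i'$. In the plane, one of these paths lies inside the cycle formed by the other two. Say that it is the one through $u_1'$. Modulo $2$, the edges of that cycle are those of $L_2L_3^{-1}$. By~\eqref{eq:far}, $L_2\cup L_3$ misses $B(u_1,s)$, which contains $u_1'$. Therefore $L_2L_3^{-1}$ surrounds $u_1$, and hence so does $Q_1L_k^{-1}$ for some $k\in\{2,3\}$.

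By~\eqref{eq:far} and~\eqref{eq:twin}, $L_k$ misses $B(u_1,3s)$ and has at most $2t+1$ vertices in $B(u_1,t)$. As $2t+1\le3(t-s)$ for $t>3s$, it is an $s$-wall for $u_1$. It has at most $42\lambda+3\le54\lambda$ vertices. By~\eqref{eq:glue}, $Q_1L_k^{-1}$ is an $s$-ring for $u_1$.
\end{proof}

\subsection{Surfaces}

The number of exceptional balls in Lemma~\ref{lem:reduce} is linear in $\lambda$. On the other hand, balls around a source that cannot be dealt with grow at least quadratically. We now play these two facts against each other.

\begin{lemma}\label{lem:surface}
A tame class in which every component of every graph has Euler genus at most $g$ is controllable.
\end{lemma}

\begin{proof}
Embed each component with at least three vertices in a closed surface of Euler genus at most $g$, so that all faces are discs. Triangulate each face in a zigzag. Each corner gains at most two edges, so the class remains tame. By Observation~\ref{obs}(ii) we may work with the triangulated graphs.

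Fix $s$ and $\eps$, and put $r_1=s$. For $m=2,\dots,84$ in turn we choose a large even number $\lambda_m\ge4r_{m-1}$ and put $r_m=20\lambda_m$. Then we choose a large $\sigma\ge r_{84}$. How large these numbers must be is specified below; it depends only on the class, on $\eps$ and on the earlier choices. Finally, choose $M\ge3\sigma^2$ so that all but $\eps n/3$ vertices satisfy $|B(v,\sigma)|\le M$. Call $v$ \emph{bad} if $|B(v,\sigma)|\le M$ and $b_s(G,v)>M$. We must show that there are at most $2\eps n/3$ bad vertices.

Let $v$ be bad and $s<t\le\sigma$. By Observation~\ref{obs}(i), the set of vertices at distance exactly $t$ from $v$ is not an $s$-wall, so it has more than $3(t-s)$ elements. Hence $|B(v,t)|\ge\frac32(t-s)^2\ge t^2/3$ for $2s\le t\le\sigma$. For such $t$, therefore,
\begin{equation}\label{eq:pack}
\text{at most $3n/t^2$ bad vertices have mutual distances greater than $2t$.}
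\end{equation}

\emph{Cutting into discs.} Ignore the components with no bad vertex. Let $R$ be a maximal set of bad vertices with mutual distances greater than $2\sigma$. Then $|R|\le3n/\sigma^2$. Take the forest $F$ with roots $R$ and its dual $D$. Every bad vertex has height at most $2\sigma$. There are at most $2(g+1)n$ triangles. Apply Lemma~\ref{lem:tree} in each component, with unit weights and $N=\sigma^2$. In total we get a set $Z$ of at most $16(g+1)n/\sigma^2$ triangles. It meets each component, since a component with a bad vertex has more than $3\sigma^2$ vertices.

Consider the graph formed by $F$ and the sides of the triangles of $Z$. Its faces are the triangles of $Z$ and one open disc for each component of $D-Z$. The boundary walk of such a disc uses edges outside $F$ at most twice. Delete vertices of degree one as long as possible, and call the result $S$. The faces of $S$ are still open discs, each made of at most $\sigma^2$ triangles, and their boundary walks do not backtrack. A walk in $F$ that does not backtrack consists of at most two vertical paths. So each boundary walk consists of at most six parts, each a vertical path or a single edge.

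Every vertex of $S$ is a corner of a triangle of $Z$ or an ancestor of one. A vertex within distance $2r_{84}$ of a bad vertex has height at most $4\sigma$, and $S$ has at most $3|Z|(4\sigma+1)\le240(g+1)n/\sigma$ vertices of such height. Call a bad vertex \emph{deep} if its distance from $S$ exceeds $2r_{84}$. By Lemma~\ref{lem:tame}, if $\sigma$ is large, all but $\eps n/3$ bad vertices are deep.

Cut the surfaces along $S$. Each face becomes a plane triangulated disc with at most $3\sigma^2$ vertices. Its natural map to $G$ does not increase distances, so the vertical paths on its boundary are still shortest paths. Rings and flowers of a deep vertex $v$ will be taken in the disc containing $v$. The ball $B(v,2r_{84})$ is the same there as in $G$. By Lemma~\ref{lem:start}, $v$ has an $(84,r_{84})$-flower.

However, $v$ has no $s$-ring. Protecting such a ring would keep the fire in the disc away from its boundary. If the corresponding vertices were protected in $G$, the fire would also stay in the interior of the disc, because an interior vertex has the same edges in both graphs. This would give $b_s(G,v)\le3\sigma^2\le M$.

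\emph{Counting.} It follows that every deep vertex lies in one of the sets $U_2,\dots,U_{84}$, where $U_m$ consists of the deep vertices that have an $(m,r_m)$-flower but no $(m-1,r_{m-1})$-flower. No deep vertex has an $r_{m-1}$-ring. Take a maximal subset of $U_m$ with mutual distances greater than $\lambda_m$. By~\eqref{eq:pack} it has at most $12n/\lambda_m^2$ elements, and the balls of radius $\lambda_m$ around them cover $U_m$. Apply Lemma~\ref{lem:reduce} to each of these elements, with $r_{m-1}$ in place of $s$. We obtain
$$U_m\subseteq B(X,6r_{m-1})\qquad\text{for some $X$ with }|X|\le288\,r_{m-1}n/\lambda_m.$$
By Lemma~\ref{lem:tame}, if $\lambda_m$ is large, then $|U_m|\le\eps n/250$. So there are at most $\eps n/3$ deep vertices.
\end{proof}

For graphs on a fixed surface the reader may now pass directly to Section~\ref{sec:degrees}.

\subsection{Vortices}

A graph is \emph{$h$-nearly embeddable} if it is a union $G_0\cup G_1\cup\dots\cup G_q$, with $q\le h$, such that:
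\begin{itemize}
\item $G_0$ is embedded in a connected surface of Euler genus at most $h$ with $q$ holes;
\item the \emph{vortices} $G_1,\dots,G_q$ are pairwise disjoint;
\item for $i\ge1$, $G_0$ meets the boundary of the $i$th hole exactly in the common vertices $x_1,x_2,\dots$ of $G_0$ and $G_i$, in this order, and $G_i$ has a path decomposition $Y_1,Y_2,\dots$, with one bag for each $x_j$, such that $x_j\in Y_j$ and $|Y_j|\le h$.
\end{itemize}
We may assume that no vortex is empty. Deleting edges preserves this property.

\begin{lemma}\label{lem:vortex}
A tame class whose members are disjoint unions of $h$-nearly embeddable graphs is controllable.
\end{lemma}

\begin{proof}
Let $\Omega$ be the set of all vertices of vortices. It is enough to prove the following.

\smallskip\noindent
\emph{Claim. For all $s$ and $\eps>0$ there is $N$ such that all but $\eps n$ vertices $v\in\Omega$ satisfy $b_s(G,v)\le N$.}
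\smallskip

Indeed, let $G'$ arise from $G$ by deleting the edges of the vortices. By Lemma~\ref{lem:surface} there is $M$ with $b_s(G',v)\le M$ for all but $\eps n/2$ vertices. Observation~\ref{obs}(iii) transfers this bound to $G$ for vertices outside $B(\Omega,M)$. For the vertices of $B(\Omega,M)$ use Observation~\ref{obs}(ii) and the Claim with $s+M$ in place of $s$. By Lemma~\ref{lem:tame}, we can make the exceptional set in the Claim so small that at most $\eps n/2$ vertices are within distance $M$ of it.

To prove the Claim, ignore the summands with no vortex. In each other summand, add edges along the holes and further edges so that $G_0$ becomes a triangulation. Take its forest $F$, rooted at the boundary vertices, and its dual $D$. Give height $0$ to all of $\Omega$. Distances will always be measured in $G$. The height changes by at most one along an edge of $G$, so for $v\in\Omega$ all vertices of $B(v,t)$ have height at most $t$.

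The \emph{column} of a vertex of $G_0$ consists of the vertical path to its root $x_j$, together with $Y_j$. It has at most $t+h$ vertices of height at most $t$. For a node $f$ of $D$ let $\beta(f)$ be the union of the columns of its corners. For an edge $e$ of $D$ let $S_e$ be the union of the columns of the two ends of the corresponding edge of the triangulation. Put $c=3s+2h$. As $2t+2h\le3(t-s)$ for $t\ge c$,
\begin{equation}\label{eq:col}
\text{$S_e$ is an $s$-wall for $v\in\Omega$ whenever $d(v,S_e)>c$.}
\end{equation}

For a vertex $w$, the nodes $f$ with $w\in\beta(f)$ and the edges $e$ with $w\in S_e$ form a connected subgraph $D_w$ of $D$. For $w\notin\Omega$ this is $(*)$. For $w\in\Omega$ apply $(*)$ to the consecutive roots $x_j$ with $w\in Y_j$, and note that two consecutive roots share a triangle. If $w,w'$ are adjacent in $G$, then $D_w$ and $D_{w'}$ share a node. Let each vertex $w$ give a unit of weight to one node of $D_w$. We obtain:
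\begin{itemize}
\item[$(**)$] If $A$ is a set of nodes and $W$ is the union of the sets $S_e$ over the edges leaving $A$, then a component of $G-W$ that meets some $\beta(f)$ with $f\in A$ has order at most the weight of $A$.
\end{itemize}
Indeed, $D_w$ lies within $A$ for every vertex $w$ of such a component.

Let $L_0>c$. Choose $L\in[L_0,2L_0]$ such that at most $n/L_0$ vertices have height $L$. Let $X_1$ be the set of vertices of height at most $c$ in their columns. Then $|X_1|\le(c+h)n/L_0$, and we fix $L_0$ so large that $|B(X_1,c)|\le\eps n/2$. Call an edge $e$ of $D$ \emph{short} if both ends of the corresponding edge have height at most $L$. Then $|S_e|\le p:=4L_0+2h$. If $e$ is not short, both ends have height at least $L$, so all vertices of $S_e$ of height at most $c$ lie in $X_1$.

Let $N$ be large. Summands with at most $N$ vertices satisfy the Claim trivially. Apply Lemma~\ref{lem:tree} to the duals of the others, each of which has $\mu\le2h$. In total we get a set $Z$ with $|Z|\le(8h+2)n/N$. These duals have maximum degree at most three, so deleting $Z$ leaves at most $3|Z|$ components. If a component is joined to $Z$ by two edges, its \emph{spine} is the path through it that begins and ends with these edges. \emph{Mark} the first and the last short edge of each spine, if there are any. Put $c'=c+2p$. Let $X_2$ be the set of vertices of height at most $c'$ that lie in $\beta(z)$ with $z\in Z$, or in $S_e$ with $e$ marked. Then $|X_2|\le15(c'+h)|Z|$, and we fix $N$ so large that $|B(X_2,c')|\le\eps n/2$.

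Take $v\in\Omega$ in a summand with more than $N$ vertices, outside $B(X_1,c)\cup B(X_2,c')$. It is at distance more than $c'$ from each $\beta(z)$ with $z\in Z$ and from each marked $S_e$. So $D_v$ lies in one component $A$ of $D-Z$. We show that $b_s(G,v)\le N$, each time by $(**)$ and Observation~\ref{obs}(i).

If $A$ is joined to $Z$ by a single edge $e$, then $S_e$ is an $s$-wall by~\eqref{eq:col}, and we are done. So let $A$ have a spine. Suppose first that $d(v,S_e)>c$ for all edges $e$ of the spine. Two sides of a triangle cover all its corners, so $d(v,\beta(f))>c$ for all nodes $f$ of the spine. Thus $D_v$ lies in a subtree of $A$ attached to the spine by a single edge $e$. Again $S_e$ is an $s$-wall by~\eqref{eq:col}.

Suppose finally that $d(v,S_e)\le c$ for some edge $e$ of the spine. Then $e$ is short, as $d(v,X_1)>c$, and it is not marked. So it lies strictly between the two marked edges $e',e''$ of the spine. The set $W=S_{e'}\cup S_{e''}$ has at most $2p$ vertices and is at distance more than $c'\ge s+2p$ from $v$, so it is an $s$-wall. The component of $v$ in $G-W$ meets $S_e$. Apply $(**)$ to the part of $A$ between $e'$ and $e''$.
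\end{proof}

\subsection{Tree decompositions}

In a tree decomposition, the \emph{adhesion set} of an edge of the tree is the intersection of the bags at its ends. The \emph{torso} of a bag is the subgraph it induces, with each of its adhesion sets made into a clique. We use the structure theorem of Robertson and Seymour~\cite{rs}.

\begin{theorem}\label{thm:rs}
For every graph $H$ there is $h\ge1$ such that every graph with no $H$ minor has a tree decomposition in which each adhesion set has at most $h$ vertices, and each torso becomes $h$-nearly embeddable after deleting at most $h$ vertices, called its apices.
\end{theorem}

\begin{proof}[Proof of Proposition~\ref{prop}]
Take such a decomposition of $G$, with a rooted tree $T$ and bags $\beta(z)$. Let each vertex give a unit of weight to one node whose bag contains it. For a parameter $N\ge2h$, Lemma~\ref{lem:tree} gives $Z\subseteq V(T)$ with $|Z|\le2n/N$. Put $U=\bigcup_{z\in Z}\beta(z)$. Let $X$ consist of the apices of the nodes of $Z$ and of the adhesion sets between these nodes and their parents. Then $|X|\le4hn/N$.

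The bags meeting a component $K$ of $G-U$ all belong to one component $A$ of $T-Z$. So $|K|\le N$, and the neighbourhood of $K$ lies in the adhesion sets of the at most two edges from $A$ to $Z$. Let $G^*$ be the graph on $V(G)$ formed by the edges of $G[U]$ and by a clique on the neighbourhood of each $K$. Its degrees are at most $2h$ times those of $G$.

A vertex of $U\setminus X$ lies in just one bag of $Z$, and this is the highest bag that contains it. Hence two vertices of $U\setminus X$ adjacent in $G$ lie in the same bag of $Z$. Also, the neighbours of $K$ outside $X$ lie in the adhesion set of the edge going up from $A$. So every edge of $G^*-X$ is an edge of the torso of some $z\in Z$.

For $z\in Z$, take $\beta(z)$ without its apices, with the edges of $G^*-X$ inside it. This graph is $h$-nearly embeddable. The disjoint union of these graphs has at most $n+h|Z|\le2n$ vertices. Pad it with isolated vertices to a graph $G'$ on $2n$ vertices. Up to isolated vertices, $G'$ is $G^*-X$. The class of all graphs $G^*$ and $G'$, taken over all $G$ and \emph{all} $N$, is tame.

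Fix $s$ and $\eps$, and put $c=s+2h$. Choose $\delta>0$ such that $|Y|\le3\delta n$ implies $|B_G(Y,c)|\le\eps n$. Then choose, in this order:
\begin{itemize}
\item $M'$, by Lemma~\ref{lem:vortex}, such that for every $N$ all but $\delta n$ vertices satisfy $b_{s+c}(G',u)\le M'$;
\item $\Delta$ such that, for every $N$, at most $\delta n$ vertices are within $G^*$-distance $M'$ of a vertex whose degree in $G$ exceeds $\Delta$;
\item $N$ such that at most $\delta n$ vertices are within $G^*$-distance $M'$ of $X$.
\end{itemize}
Let $Y$ be the set of vertices of $U$ that are exceptional in at least one of these three senses, so $|Y|\le3\delta n$.

Let $u\in U\setminus Y$. By Observation~\ref{obs}(iii), $b_{s+c}(G^*,u)\le M'$. Use the same strategy in $G$. Every passage of the fire through a component $K$ corresponds to a single edge of $G^*$. So, by induction on the rounds, a vertex of $U$ that burns in $G$ burns no later in $G^*$. Each other burnt vertex lies in a component $K$ adjacent to a burnt vertex of $U$. Hence $b_{s+c}(G,u)\le M:=M'(1+\Delta N)$.

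Finally let $v\notin B_G(Y,c)$. If $d(v,U)\le c$, then $b_s(G,v)\le M$ by Observation~\ref{obs}(ii). Otherwise the neighbourhood of the component of $G-U$ containing $v$ is an $s$-wall for $v$, and $b_s(G,v)\le N\le M$.
\end{proof}

\subsection{Vertices of large degree}\label{sec:degrees}

It remains to use the first round. We separate the large degrees by the subsequence splitting argument of Kadec and Pe\l{}czy\'nski~\cite{kp}. We then count their neighbourhoods by a contraction argument familiar from kernelization, as in~\cite{gajarsky}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that the theorem fails for some $k,\ell,\eps$. Then for every $j$ there is a graph $G_j$ on $n_j$ vertices, with no $K_{k+1,\ell}$ minor, in which more than $\eps n_j$ vertices satisfy $sn_{k,3}(G_j,v)<n_j-j$. By Mader's theorem~\cite{mader} there is $c$ such that all graphs with no $K_{k+1,\ell}$ minor are $c$-degenerate.

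Let $p_j(i)$ be the fraction of vertices of $G_j$ of degree $i$. Passing to a subsequence, assume that $p_j(i)\to p(i)$ for each $i$. Then $\sum_i i\,p(i)\le2c$. Let $\Delta_j\to\infty$ so slowly that
$$\sum_{i\le\Delta_j}i\,|p_j(i)-p(i)|\to0.$$
Let $X_j$ be the set of vertices of degree above $\Delta_j$, so that $|X_j|=o(n_j)$. Obtain $G_j'$ by deleting all edges that meet $X_j$. In $G'_j$ the degrees exceeding a fixed $\Delta$ sum to at most $\big(\sum_{i>\Delta}i\,p(i)+o(1)\big)n_j$. Hence the graphs $G_j'$ form a tame class. By Proposition~\ref{prop} there is $M$ such that $b_1(G_j',v)\le M$ for all but $\eps n_j/2$ vertices.

Let $Y_j$ be the set of $v\notin X_j$ for which the ball $B_{G_j'}(v,M)$ has more than $k$ neighbours in $X_j$ in the graph $G_j$. We claim that $|Y_j|=o(n_j)$. Take a maximal family of disjoint balls of this kind, and choose $k+1$ such neighbours for each ball. Start from the edgeless graph on $X_j$ and go through the balls one at a time. If two of the chosen neighbours of the current ball are not yet adjacent, use the ball to join them by an edge. The final graph is a minor of $G_j$. Being $c$-degenerate, it has at most $c|X_j|$ edges and at most $2^c|X_j|$ non-empty cliques. The chosen neighbours of an unused ball form a clique in it. Each clique arises from fewer than $\ell$ balls, as there is no $K_{k+1,\ell}$ minor. So the family has at most $(c+2^c\ell)|X_j|=o(n_j)$ members. Every vertex of $Y_j$ is within $G'_j$-distance $2M$ of one of their centres, and the claim follows from Lemma~\ref{lem:tame}.

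Now let $v\notin X_j\cup Y_j$ satisfy $b_1(G_j',v)\le M$. In the first round protect the at most $k$ neighbours of $B_{G_j'}(v,M)$ in $X_j$. Afterwards follow the strategy for $G_j'$. At most $M$ vertices burn. This works for all but $(\eps/2+o(1))n_j$ starting vertices, which is a contradiction for large $j$.
\end{proof}

\section{Remarks}\label{sec:remarks}

By~\eqref{eq:bip}, the number $k$ in Theorem~\ref{thm:main} is best possible, however many firefighters come later. Exceptional starting vertices cannot be avoided, as the centre of a star shows. The proof gives no explicit bound on $M$, and it would be interesting to know how fast $\rho_3$ tends to $1$ on planar graphs.

We do not prove that three firefighters in the later rounds are necessary. If Theorem~\ref{thm:main} held with $sn_{2,2}$ for planar graphs, then applying it to large pieces of the triangular grid would show that two firefighters can contain a fire in the infinite triangular grid. This would contradict a conjecture recorded by Gaven\v{c}iak, Kratochv\'il and Pra\l{}at~\cite{gkp}. For the same reason our method, which always encloses the fire, is not suited to the conjecture of~\cite{esperet} that two firefighters save a positive fraction of every planar graph. Corollary~\ref{cor:main}(iii) makes no claim for $k\le2$.

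A geometric relative of Lemma~\ref{lem:surface} is the theorem of Benjamini and Papasoglu~\cite{bp} that, in a planar graph with the volume doubling property, a ball of radius $r$ can be enclosed by $O(r)$ vertices. There the centre is arbitrary and the constant depends on the growth. Here the centre has to be typical, but the rate of three vertices per round does not depend on the graph or on the surface.

\end{document}
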